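# A short proof of the pattern criterion for Gorenstein Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Úlfarsson, building on Woo and Yong, proved that a Schubert variety $X_\pi$ is Gorenstein if and only if $\pi$ is balanced and avoids two bivincular patterns. We give a short direct proof. The only facts about Schubert varieties that we quote are the Bruhat decomposition, normality and the Cohen–Macaulay property. A degree computation on $\mathbb P^1$ reduces the question to the existence of a rank function on the poset of $\pi$. Every cover in this poset is of one of two kinds, and one identity for each kind proves both directions at once.

## 1. Introduction

### The theorem

Let $\mathrm{Fl}$ be the variety of complete flags $V_1\subset\dots\subset V_n=\mathbb C^n$. For $u=u_1\cdots u_n\in S_n$, let $x_u$ be the flag given by the ordered basis $e_{u_1},\dots,e_{u_n}$. Let $\Omega_u$ be its orbit under the lower triangular group $B^-$. The Schubert variety of $\pi\in S_n$ is $X_\pi=\overline{\Omega_\pi}$.

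**The poset of $\pi$.** Write $i\prec j$ if $i<j$ and $\pi_i<\pi_j$. If moreover no $k$ satisfies $i\prec k\prec j$, write $i\lessdot j$ and call this a *cover*, of *length* $j-i$. A *rank function* is a map $h:\{1,\dots,n\}\to\mathbb Z$ with $h(j)-h(i)=1$ for every cover $i\lessdot j$.

**Patterns.** An occurrence of the *bivincular pattern* $(\tau,I,J)$ is a subsequence in the same relative order as $\tau$, subject to two conditions. For $s\in I$, its $s$th and $(s+1)$st letters occupy adjacent positions. For $s\in J$, its $s$th and $(s+1)$st smallest letters have consecutive values. Put
$$P_1=(31524,\{2\},\{3\}),\qquad P_2=(24153,\{3\},\{2\}).$$
In both patterns, the smallest and largest letters are adjacent, and the first and last letters have consecutive values. For $m\ge1$ put
$$F_m=\big(1\ (m+3)\cdots(2m+2)\ 2\cdots(m+2)\ (2m+3),\ \varnothing,\ \{2,\dots,2m+2\}\big),$$
$$G_m=\big(1\ (m+2)\cdots(2m+2)\ 2\cdots(m+1)\ (2m+3),\ \varnothing,\ \{1,\dots,2m+1\}\big).$$

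**Balance.** Fix $d$ with $1\le d<n$. Let $d=a_0>a_1>\cdots$ be the positions of the right-to-left minima of $\pi_1\cdots\pi_d$. Let $d+1=b_0<b_1<\cdots$ be the positions of the left-to-right maxima of $\pi_{d+1}\cdots\pi_n$. These entries form a subword
$$\gamma_d=\cdots\pi_{a_1}\pi_{a_0}\,\pi_{b_0}\pi_{b_1}\cdots.$$
If $d$ is a descent, the standardization of $\gamma_d$ is called an *associated Grassmannian permutation* of $\pi$.

Read the letters of $\gamma_d$ in increasing order of value, writing $N$ for each $\pi_{a_p}$ and $E$ for each $\pi_{b_q}$. The resulting word $W_d$ is the boundary path of a partition. Its factors (consecutive subwords) $NE$ are the *inner corners*. A factor $NE^rN^sE$ with $r,s\ge1$ is an outer corner between two inner corners. It is *too wide* if $r>s$ and *too deep* if $r<s$. We call $\pi$ *balanced* if neither occurs in any $W_d$. Only descents matter here, since $W_d=N\cdots NE\cdots E$ at an ascent.

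**Theorem** ([U, Theorem 19 and Proposition 18], after [WY]). *For $\pi\in S_n$ the following are equivalent.*

- **(A)** *$X_\pi$ is Gorenstein.*
- **(B)** *The poset of $\pi$ has a rank function.*
- **(C)** *$\pi$ is balanced and avoids $P_1$ and $P_2$.*

*Moreover, $\pi$ is balanced if and only if its associated Grassmannian permutations avoid all $F_m$ and $G_m$.*

The posets of $\pi$ and $\pi^{-1}$ are isomorphic, so the theorem is unchanged if Schubert varieties are indexed by inverse permutations.

### Previous work

The simplest earlier proof that I know has three stages.

1. Woo and Yong [WY, §2.1] reduce (A) to a linear system, which is (B) written in the unknowns $h(d+1)-h(d)$. They credit this reduction to Brion, Knutson and Kumar. Besides normality and the Cohen–Macaulay property, it uses Ramanathan's formula for the canonical sheaf, Mathieu's theorem on Picard groups, and Monk's formula.
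2. They characterize solvability of the system by inner corners and Bruhat-restricted patterns [WY, Theorem 1]. Necessity is proved first. Sufficiency is a separate inductive case analysis.
3. Úlfarsson [U, §3.2] quotes that theorem and translates its conditions into bivincular patterns.

Later work goes in other directions. Li, Rietsch and Yang [LRY] study the Gorenstein property in more general flag varieties. Dou [D] determines the non-Gorenstein locus in type A, a stronger result with a considerably more involved proof.

### What is new

The theorem is known. The contribution is a proof that quotes no result of [U] or [WY] and is simpler in two ways.

- **Both directions come from one computation.** Lemma 2 says that every cover either joins the two chains of some $\gamma_d$ or is crossed by two *adjacent* entries. The two alternatives correspond exactly to the two conditions in (C). No further case analysis is needed, ascents and descents are treated alike, and there is no passage through Bruhat-restricted patterns.
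- **Three geometric theorems are no longer needed.** The canonical sheaf formula, the Picard group theorem and Monk's formula are replaced by the degree computation in Lemma 1.

From [WY] I keep the linear system, its explicit solution, the induction on the length of a cover, and the link between inner corners and covers. Versions of identities (3) and (4) below occur in their necessity proof. The content of Lemma 1 is known [B, §2.2], and torus-stable curves are a standard tool on Schubert varieties (see, for example, [BK]).

The proof occupies Sections 2–4. Section 5 draws some by-products, including a short proof of the criterion for factoriality.

## 2. One curve for each cover

Put $X=X_\pi$. We use two standard facts, valid for every $\pi$; see [B, §§1.2, 2.1, 2.2].

**(S1)** The cells $\Omega_u$ partition $\mathrm{Fl}$. Each is an affine space, whose point with coordinates $(t_{ab})$ is the flag given by the basis
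$$e_{u_a}+\sum_{b>a,\ u_b>u_a}t_{ab}\,e_{u_b}\qquad(a=1,\dots,n).$$
The variety $X$ is a union of cells. Its cells of codimension one are the $D_{ij}=\Omega_v$, where $i\lessdot j$ and $v$ is obtained from $\pi$ by exchanging $\pi_i$ and $\pi_j$.

**(S2)** $X$ is normal and Cohen–Macaulay [RR, R].

Let $U$ be the union of $\Omega_\pi$ and all the $D_{ij}$. It is open in $X$, and its complement has codimension at least two. It is smooth, because the singular locus of $X$ is $B^-$-stable and has codimension at least two. By normality, the canonical sheaf of $X$ and every line bundle on $X$ are the direct images of their restrictions to $U$. Since $X$ is Cohen–Macaulay,
$$X\text{ is Gorenstein}\iff \omega_U\text{ extends to a line bundle on }X.\tag{1}$$

For $i\lessdot j$, let $C_{ij}$ be the closure of the $t_{ij}$-axis of $\Omega_\pi$. It is the $\mathbb P^1$ of flags obtained from $x_\pi$ by replacing $e_{\pi_i},e_{\pi_j}$ with any basis of the plane they span. Its point at infinity is $x_v\in D_{ij}$, so $C_{ij}\subset U$. For a line bundle $M$ on $U$, write $\deg_{ij}M$ for its degree on $C_{ij}$.

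**Lemma 1.**

- (a) *The map $M\mapsto(\deg_{ij}M)$ is an isomorphism $\operatorname{Pic}U\to\mathbb Z^{\{\text{covers}\}}$.*
- (b) *$M$ extends to a line bundle on $X$ if and only if there is $\lambda\in\mathbb Z^n$ with $\deg_{ij}M=\lambda_j-\lambda_i$ for all covers.*
- (c) *$\deg_{ij}\omega_U^{-1}=j-i+1$.*

*Proof.* Let $z\in\mathbb C^*$ act by $e_k\mapsto z^ke_k$. By (S1), the tangent weights of $\Omega_u$ at $x_u$ are the positive numbers among the $u_b-u_a$ with $a<b$. The tangent weight of $C_{ij}$ is $w=\pi_j-\pi_i>0$ at $x_\pi$, and $-w$ at $x_v$.

(a) The weight $-w$ is negative, so $C_{ij}$ meets $D_{ij}$ transversally at $x_v$. The rest of $C_{ij}$ lies in $\Omega_\pi$. Hence the bundles $\mathcal O(D_{ij})$ map to the standard basis. They generate $\operatorname{Pic}U$, because the complement of the $D_{ij}$ in $U$ is an affine space.

(b) On $C_{ij}$, the bundle $V_k/V_{k-1}$ is $\mathcal O(-1)$ for $k=i$, is $\mathcal O(1)$ for $k=j$, and is trivial otherwise. So $L_\lambda=\bigotimes_k(V_k/V_{k-1})^{\otimes\lambda_k}$ has degrees $\lambda_j-\lambda_i$. If $M$ has these degrees, then $M\cong L_\lambda|_U$ by (a), so $M$ extends.

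Conversely, every class in $H^2(\mathrm{Fl},\mathbb Z)$ is some $c_1(L_\lambda)$, since $\mathrm{Fl}$ is an iterated projective bundle. Restriction to $H^2(X,\mathbb Z)$ is onto, since $X$ is a closed union of cells and all cells have even real dimension. Thus every line bundle on $X$ has the same first Chern class, and hence the same degrees, as some $L_\lambda|_X$.

(c) The sum of the tangent weights of $\Omega_u$ at $x_u$ is
$$\sigma(u)=\tfrac12\sum_{a<b}\big(|u_b-u_a|+u_b-u_a\big)=c_n+\sum_k k\,u_k,$$
where $c_n$ depends only on $n$. Hence $\sigma(\pi)-\sigma(v)=(j-i)w$. The bundle $\omega_U^{-1}=\det T_U$ has weight $\sigma(\pi)$ at $x_\pi$ and weight $\sigma(v)-w$ at $x_v$. The difference is $(j-i+1)w$.

An equivariant line bundle of degree $m$ on $C_{ij}$ is $\mathcal O(m)$ twisted by a character, so the corresponding difference of its weights is $mw$. Therefore the degree is $j-i+1$. ∎

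**Proof of (A) ⇔ (B).** By (1) and Lemma 1, $X$ is Gorenstein if and only if some $\lambda\in\mathbb Z^n$ satisfies $\lambda_j-\lambda_i=j-i+1$ for all covers. This says that $h(k)=\lambda_k-k$ is a rank function. ∎

## 3. Bridges and crossings

In the definition of $\gamma_d$, the position $a_{p+1}$ is the nearest one to the left of $a_p$ with a smaller entry. Likewise, $b_{q+1}$ is the nearest one to the right of $b_q$ with a larger entry. So we have two chains of covers,
$$\cdots\lessdot a_1\lessdot a_0=d,\qquad d+1=b_0\lessdot b_1\lessdot\cdots.\tag{2}$$

**Definition.** Let $i\lessdot j$ be a cover.

- It is a *bridge at $d$*, of *depth* $p+q$, if $i=a_p$ and $j=b_q$ in (2).
- It is *crossed at $d$* if $i<d<d+1<j$ and $\pi_d<\pi_i<\pi_j<\pi_{d+1}$. In that case $i\prec d+1$ and $d\prec j$. The crossing is *tight* if both of these relations are covers.

**Lemma 2.** *Every cover is a bridge or is crossed.*

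*Proof.* Let $i\lessdot j$. Each entry strictly between positions $i$ and $j$ is either *high* (above $\pi_j$) or *low* (below $\pi_i$). If a low entry is immediately followed by a high one, the cover is crossed. Otherwise all the high entries precede all the low ones. Let $d$ be the position of the last high entry, or $d=i$ if there is none. Then $\pi_i=\min(\pi_i,\dots,\pi_d)$ and $\pi_j=\max(\pi_{d+1},\dots,\pi_j)$, so the cover is a bridge at $d$. ∎

**Proposition 3.** *A rank function exists if and only if every crossing is tight and, for each $d$, all bridges at $d$ have the same depth.*

*Proof.* Let $i\lessdot j$, and let $h$ be any function that increases by $1$ along every shorter cover. If $i\lessdot j$ is a bridge at $d$ of depth $\delta$, walking along the chains (2) gives
$$h(j)-h(i)=\delta+h(d+1)-h(d).\tag{3}$$
If it is crossed at $d$, then $d\lessdot d+1$ is a shorter cover, so
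$$h(j)-h(i)=\big[h(d+1)-h(i)\big]+\big[h(j)-h(d)\big]-1.\tag{4}$$
Refine $i\prec d+1$ and $d\prec j$ into chains of covers. All these covers are shorter than $i\lessdot j$, so the two brackets count the steps in the two chains. Thus (4) equals $1$ exactly when the crossing is tight.

If $h$ is a rank function, this applies to every cover. So every crossing is tight, and every bridge at $d$ has depth $1-h(d+1)+h(d)$.

Conversely, assume the two conditions. Let $\delta_d$ be the common depth of the bridges at $d$, or $0$ if there are none. Define
$$h(1)=0,\qquad h(d+1)=h(d)+1-\delta_d.\tag{5}$$
By Lemma 2 and induction on length, either (3) or (4) applies to each cover $i\lessdot j$, and it gives $h(j)-h(i)=1$. ∎

## 4. Reading off the patterns

Parts (a) and (b) of the next lemma turn Proposition 3 into (B) ⇔ (C). Part (c) gives the last sentence of the theorem.

**Lemma 4.**

- (a) *Every crossing is tight if and only if $\pi$ avoids $P_1$ and $P_2$.*
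- (b) *The bridges at each $d$ have a common depth if and only if $\pi$ is balanced.*
- (c) *For a descent $d$, the standardization of $\gamma_d$ contains some $F_m$ (respectively, some $G_m$) if and only if $W_d$ has a corner that is too wide (respectively, too deep).*

*Proof.* (a) In an occurrence of $P_1$ or $P_2$, the first and last letters have consecutive values, so they form a cover. The smallest and largest letters cross this cover. The remaining letter shows that the crossing is not tight.

Conversely, suppose that $i\lessdot j$ is crossed at $d$ and the crossing is not tight. Then some $k$ satisfies $d\prec k\prec j$ or $i\prec k\prec d+1$. Since $i\lessdot j$, we have $\pi_k\notin[\pi_i,\pi_j]$. So either $i,d,d+1,k,j$ are the positions of a $31524$, or $i,k,d,d+1,j$ are the positions of a $24153$.

Every value in $[\pi_i,\pi_j]$ lies at a position $\le i$ or $\ge j$. Let $y$ be the largest of these values at a position $\le i$. Then $y<\pi_j$, and $y+1$ lies at a position $\ge j$. Replacing the first and last letters by $y$ and $y+1$ gives an occurrence of $P_1$ or $P_2$.

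(b) We claim that the bridges at $d$ are exactly the inner corners of $W_d$. Let $a_p\prec b_q$. Both halves of $\gamma_d$ increase, so a letter of $\gamma_d$ with value between $\pi_{a_p}$ and $\pi_{b_q}$ has a position $k$ with $a_p\prec k\prec b_q$. Conversely, given any $k$ with $a_p\prec k\prec b_q$, take $\min(\pi_k,\dots,\pi_d)$ if $k\le d$, and $\max(\pi_{d+1},\dots,\pi_k)$ if $k>d$. This is a letter of $\gamma_d$ strictly between $\pi_{a_p}$ and $\pi_{b_q}$. The claim follows.

Two successive inner corners are the ends of a factor $NE^rN^sE$. From the first to the second, $q$ increases by $r$ and $p$ decreases by $s$. So the depth changes by $r-s$, which proves (b).

(c) Each of these patterns has one descent. In an occurrence, the letters up to that descent lie in the left half of $\gamma_d$ and the others lie in the right half. So an occurrence of $F_m$ is the same as a factor $E^{m+1}N^mE$ of $W_d$ together with an earlier $N$. Such a configuration exists for some $m\ge1$ exactly when there is a factor $NE^rN^sE$ with $r>s\ge1$. Likewise, an occurrence of $G_m$ is a factor $NE^mN^{m+1}$ together with a later $E$, and this corresponds to $s>r\ge1$. ∎

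This completes the proof of the theorem.

**Example.** Take $\pi=37148265$, as in [WY], and name covers by their values. The ascents $37,14,48,26$ are bridges of depth $0$. The bridges $34,78$ at $d=2$ and $12,46$ at $d=5$ have depth $2$. The bridge $25$ at $d=7$ has depth $1$. The only other cover is $45$, which is crossed tightly by $26$. So $X_\pi$ is Gorenstein, and (5) gives $h=(0,1,0,1,2,1,2,2)$.

## 5. By-products

**The marked mesh form** [U, Theorem 27]. The marked mesh pattern in that theorem is an occurrence of $(2143,\{2\},\{2\})$ with an extra point in box $(3,1)$ or $(1,3)$. Including the extra point gives exactly $P_1$ or $P_2$. So that form of the theorem is proved as well.

**The canonical bundle** [WY, Theorem 2]. If $X_\pi$ is Gorenstein, then
$$\omega_{X_\pi}\cong\bigotimes_{d=1}^{n-1}(\det V_d)^{\otimes(2-\delta_d)}.$$
Indeed, $\deg_{ij}\det V_d$ is $-1$ for $i\le d<j$ and $0$ otherwise. By (5), the right side therefore has degrees $-(j-i+1)$. Now apply Lemma 1(a) and (c).

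**Corollary** ([BB]; in this form [U, Theorem 7]). *$X_\pi$ is locally factorial if and only if $\pi$ avoids $1324$ and $(2143,\{2\},\varnothing)$.*

*Proof.* The normal variety $X$ is locally factorial if and only if every line bundle on $U$ extends to $X$. By Lemma 1, this means that every integer function on covers has the form $\lambda_j-\lambda_i$. Equivalently, the graph of covers is a forest.

An occurrence of $1324$ gives two different chains of covers with the same ends, and hence a cycle. Next, let $i,d,d+1,j$ be the positions of a $2143$. Chains of covers refining $d\prec j$, $i\prec j$ and $i\prec d+1$ together connect $d$ to $d+1$. None of them uses the edge $d\lessdot d+1$, because $i\not\prec d$ and $d+1\not\prec j$. So again there is a cycle.

Conversely, suppose that $\pi$ avoids both patterns. There are no crossings, so every cover is a bridge by Lemma 2. There is at most one bridge at each $d$, because two inner corners of $W_d$ would give a $1324$. Each connected component of the graph is an interval of positions, since a position between the ends of a cover is comparable to one of them. A component with $m$ vertices thus contains $m-1$ pairs $\{d,d+1\}$, so it has at most $m-1$ edges. Hence it is a tree. ∎
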